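\documentclass[reqno,10pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\date{}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\centerline{\Large\bf A short proof of the well-posedness of the Cauchy problem}

\vskip .1in

\centerline{\Large\bf for Fokker--Planck--Kolmogorov equations}

\vskip .1in

\centerline{\Large\bf with potential terms}

\vskip .3in

{\it We give a short proof of the theorem of Manita and Shaposhnikov that a Lyapunov
function makes the Cauchy problem for a Fokker--Planck--Kolmogorov equation on an open set
uniquely solvable. Uniqueness is obtained directly for measures, with no regularity theory
and no local conditions on the potential.}

\vskip .2in
\begin{center}
Claude\\
Autonomous unpublished manuscript
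\end{center}

\section{\sc Introduction}

This note concerns the problem
\begin{equation}\label{e1}
\partial_t\mu=\partial_{x_i}\partial_{x_j}(a^{ij}\mu)-\partial_{x_i}(b^i\mu)+c\mu,
\quad \mu|_{t=0}=\nu,
\end{equation}
on an open set $D\subset\mathbb{R}^d$, where $\nu$ is a probability measure, $c\le0$, and
repeated indices are summed.

The question of its unique solvability goes back to Kolmogorov \cite{K}. Even for smooth
coefficients and the unit diffusion matrix there can be several probability solutions
\cite{BKS}, so some global condition is needed. Manita and Shaposhnikov
\cite[Theorem 3.6]{MS} showed that a Lyapunov function suffices for existence and uniqueness
if the diffusion matrix is locally nondegenerate and locally Lipschitz, the drift is locally
bounded, and the potential is locally integrable to a power greater than $(d+2)/2$.

Their proof rests on parabolic regularity theory. For existence it uses the H\"older
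estimates for densities from \cite{BKR} and a H\"older estimate for the adjoint problem.
For uniqueness it uses the continuity and Sobolev regularity of densities, Harnack's
inequality, and an inequality for convex functions of the ratio of two densities due to
Shaposhnikov \cite{Sh} (see also \cite{BRS11, BRS16}). A separate argument gives the balance
of mass. The monograph \cite[Theorem 9.4.6]{BKRS} also proves uniqueness through the ratio
of densities. Lee \cite{Lee} gives another route, by the superposition principle and
pathwise uniqueness, for $D=\mathbb{R}^d$, $c=0$ and time-independent coefficients subject
to growth restrictions.

The proof below uses none of these results. Apart from basic real analysis, it needs only
It\^o's formula and the solvability of stochastic equations with bounded Lipschitz
coefficients, which supply approximate solutions. Existence then follows from one estimate
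with a Gaussian test function. For uniqueness we write two solutions as $(1\pm h)\sigma$,
where $\sigma$ is their half-sum, and show that $h^2\sigma$ is a subsolution with zero
initial value. To this end we mollify $h\sigma$ and $\sigma$ and form the quotient $f$.
The identity
$$
2fh-f^2=h^2-(h-f)^2
$$
bounds the error of mollification by a weighted mean of $(h-f)^2$. This mean tends to zero
for {\it any} measure $\sigma$, because $f$ is a least squares approximation of $h$. So no
densities or lower bounds are needed, and the initial time requires no special care. One test
function then gives uniqueness and the balance of mass together.

Several ingredients are borrowed. The plan of constructing a subprobability solution first
and invoking the Lyapunov function afterwards is that of \cite{MS}. The use of a convex
function of the ratio, and of a convex cut-off of the Lyapunov function, comes from
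\cite{Sh, MS}; compare the relative entropy principle of \cite{MMP}. Densities with respect
to the half-sum were used in \cite{BDRS}, and quotients of mollified measures appear in
\cite[\S8.1]{AGS}. Mollifying an equation and estimating a commutator is the method of
DiPerna and Lions \cite{DL}, applied to Fokker--Planck equations for functions in
\cite{Fi, LBL, BCC}. The Gaussian test function is the first step of Levi's parametrix
method \cite[Chapter 1]{Fr}; see \cite{FP} for a related proof of absolute continuity.
What we have not seen elsewhere is the least squares argument of Lemma \ref{lem-key}.

We now fix the notation. Let $T>0$, and let $D_k$ be bounded open sets with
$\overline{D_k}\subset D_{k+1}$ and $\bigcup_kD_k=D$. Put
$$
L\varphi=a^{ij}\partial_{x_i}\partial_{x_j}\varphi+b^i\partial_{x_i}\varphi+c\varphi,
$$
where the coefficients are Borel functions on $D\times[0,T]$, the matrix $A=(a^{ij})$ is
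symmetric and $c\le0$. Throughout the note we assume that for each $k$ there are positive
numbers $m_k,M_k,\Lambda_k$ such that, for all $x,y\in D_k$ and $t\in(0,T)$,

\smallskip
(H1) \ $m_kI\le A(x,t)\le M_kI$,

(H2) \ $|a^{ij}(x,t)-a^{ij}(y,t)|\le\Lambda_k|x-y|$.
\smallskip

\noindent
A {\it Lyapunov function} is a function $V\in C^2(D)$ such that, for some $K>0$,
$$
\lim_{k\to\infty}\inf_{D_k\setminus D_{k-1}}V=+\infty,
\qquad LV\le K+KV \quad\hbox{on } D\times(0,T).
$$

As in \cite{MS}, the class $\mathcal{M}_\nu$ consists of the measures $\mu=\mu_t\,dt$ on
$D\times(0,T)$, given by measurable families of nonnegative measures $\mu_t$, with the
following properties. The functions $a^{ij}$ and $b^i$ are $\mu$-integrable on compact subsets of
$D\times(0,T)$, and $c\in L^1(\mu)$. For each $\varphi\in C_0^\infty(D)$ and a.e. $t$,
\begin{equation}\label{def}
\int\varphi\,d\mu_t=\int\varphi\,d\nu+\lim_{s\to0+}\int_s^t\int L\varphi\,d\mu_\tau\,d\tau .
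\end{equation}
Finally, for a.e. $t$,
\begin{equation}\label{mass}
\mu_t(D)\le1+\int_0^t\int_D c\,d\mu_s\,ds .
\end{equation}
Two families that agree for a.e. $t$ define the same solution.

Let us record two direct consequences of the definition. Applying \eqref{def} to a countable
family of test functions that is $C^2$-dense in each $C_0^2(D_k)$, we find a set
$J\subset(0,T)$ of full measure on which $\mu_t(D)\le1$ and
\begin{equation}\label{weak}
\int\varphi\,d\mu_t-\int\varphi\,d\mu_s=\int_s^t\int L\varphi\,d\mu_\tau\,d\tau
\quad\hbox{for all } \varphi\in C_0^2(D),\ s,t\in J .
\end{equation}
If $b$ is $\mu$-integrable on every $D_k\times(0,T)$, we may also take $s=0$, with
$\mu_0=\nu$. Next, \eqref{weak} extends to functions $\varphi(x,\tau)$ that are absolutely
continuous in $\tau$, with $\partial_\tau\varphi+L\varphi$ in place of $L\varphi$, provided
that $\varphi(\cdot,\tau)$ and $\partial_\tau\varphi(\cdot,\tau)$ are supported in one $D_k$
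and bounded in $C^2$. Indeed, apply \eqref{weak} to $\varphi(\cdot,t)$ on $[s,t]$ and to
$\partial_\tau\varphi(\cdot,\theta)$ on $[s,\theta]$, integrate the second identity over
$\theta\in(s,t)$, and subtract.

The theorem of \cite{MS} is Theorem \ref{th-main} below. Lebesgue spaces refer to Lebesgue
measure unless another measure is indicated.

\section{\sc Existence results}

In this section we assume that $b\in L^\infty(D_k\times(0,T))$ for every $k$. We begin with an
estimate that does not involve $c$ or $\nu$.

\begin{lemma}\label{lem-Lr}
Every $\mu\in\mathcal{M}_\nu$ has a density $\varrho$, and for $1<r<(d+2)/d$
$$
\|\varrho\|_{L^r(D_k\times(0,T))}\le C,
$$
where $C$ depends only on $d,T,r,k$, the sets $D_j$, the numbers
$m_{k+2},M_{k+2},\Lambda_{k+2}$ and $\|b\|_{L^\infty(D_{k+2}\times(0,T))}$.
\end{lemma}

\begin{proof}
1. Fix $t_0<t_1$ in $J$ and $\eta\in C_0^\infty(D_{k+1})$ with $0\le\eta\le1$ and $\eta=1$ on
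$D_k$. Let $x\in D_k$, $t\in J\cap(t_0,t_1)$ and $0<\varepsilon<1$. For $s\le t$ let
$\Gamma(\cdot,s)$ be the Gaussian density with mean $x$ and covariance matrix
$\varepsilon I+2\int_s^tA(x,\tau)\,d\tau$. Then
$\partial_s\Gamma+a^{ij}(x,s)\partial_{y_i}\partial_{y_j}\Gamma=0$ for a.e. $s$. Put
$$
G_j(z,\theta)=\theta^{-(d+j)/2}e^{-\kappa|z|^2/\theta},\quad j=0,1.
$$
By (H1) the eigenvalues of the covariance matrix are comparable to
$\theta=t-s+\varepsilon$. Hence, for $\kappa>0$ small enough,
$$
\Gamma\le CG_0(x-y,\theta),\qquad
\Gamma+|\nabla_y\Gamma|+|x-y|\,|\nabla_y^2\Gamma|\le CG_1(x-y,\theta).
$$
Using (H2) and $c\le0$, we obtain
\begin{align*}
(\partial_s+L)(\eta\Gamma)
&=\eta\bigl(a^{ij}(y,s)-a^{ij}(x,s)\bigr)\partial_{y_i}\partial_{y_j}\Gamma
+(2A\nabla\eta+\eta b,\nabla_y\Gamma)+\Gamma L\eta\\
&\le C(1+|b|)\,G_1(x-y,\theta).
\end{align*}
Thus \eqref{weak}, applied to $\eta\Gamma$, shows that the function
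$v_\varepsilon(x,t)=\int\eta(y)\Gamma(y,t)\,\mu_t(dy)$ satisfies
\begin{multline}\label{gauss}
v_\varepsilon(x,t)\le C\int G_0(x-y,t-t_0+\varepsilon)\,\mu_{t_0}(dy)\\
+C\int_{t_0}^t\int_{D_{k+1}}G_1(x-y,t-s+\varepsilon)\,(1+|b(y,s)|)\,\mu_s(dy)\,ds .
\end{multline}
Note that $v_\varepsilon(\cdot,t)$ is the convolution of $\eta\mu_t$ with the Gaussian density
of covariance $\varepsilon I$. So $v_\varepsilon\to\mu$ in the sense of distributions on
$D_k\times(t_0,t_1)$ as $\varepsilon\to0$.

2. We have $G_j\in L^\alpha(\mathbb{R}^d\times(0,T+1))$ whenever $1\le\alpha<(d+2)/(d+j)$.
Define $\alpha$ by $2/\alpha=1+1/r$, so that $1<\alpha<(d+2)/(d+1)$. By \eqref{gauss} and
Minkowski's inequality,
$$
\|v_\varepsilon\|_{L^\alpha(D_k\times(t_0,t_1))}
\le C+C\int_{t_0}^{t_1}\int_{D_{k+1}}|b|\,d\mu_s\,ds<\infty .
$$
Since $k,t_0,t_1$ are arbitrary, $\mu$ has a density $\varrho$, and $\varrho$ obeys the same
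bound. In particular, the essential bounds on $b$ hold $\mu$-a.e. Replacing $k$ by $k+1$, we
get $\|\varrho\|_{L^\alpha(D_{k+1}\times(t_0,t_1))}\le C$.

Now return to \eqref{gauss}. The first term on the right is bounded in $L^r$ by Minkowski's
inequality, and the second by Young's inequality $L^\alpha*L^\alpha\subset L^r$. Hence
$\|\varrho\|_{L^r(D_k\times(t_0,t_1))}\le C$, with $C$ independent of $t_0$ and $t_1$.
\end{proof}

\begin{theorem}\label{th-ex}
Let $q>(d+2)/2$ and $c\in L^q(D_k\times(0,\tau))$ for all $k$ and all $\tau<T$. Then
$\mathcal{M}_\nu\ne\emptyset$.
\end{theorem}

\begin{proof}
We may assume that $q<\infty$.

1. Extend the coefficients by zero outside $D\times(0,T)$. Take $\chi_n\in C_0^\infty(D_{n+1})$ with
$0\le\chi_n\le1$ and $\chi_n=1$ on $D_n$, and put
$$
A_n=\chi_nA+(1-\chi_n)I,\qquad c_n=\max(c,-n).
$$
Let $b_n$ be the convolution of $\chi_nb$ with a standard mollifier of radius $1/n$ in
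$\mathbb{R}^{d+1}$, and let $L_n$ be the operator with coefficients $A_n,b_n,c_n$.

For $t\in(0,T)$ the matrix $A_n$ is bounded, uniformly positive definite and Lipschitz in $x$. Hence
$\sqrt{2A_n}$ and $b_n$ are bounded and Lipschitz in $x$, uniformly in $t$. By It\^o's theorem
(see \cite[Chapter 5]{SV}) the equation
$$
dX_t=\sqrt{2A_n(X_t,t)}\,dW_t+b_n(X_t,t)\,dt
$$
has a solution for which $X_0$ has law $\nu$. Set
$$
\mu^n_t(B)=\mathbb{E}\Bigl[1_B(X_t)\exp\int_0^tc_n(X_s,s)\,ds\Bigr].
$$
It\^o's formula gives
\begin{equation}\label{appr}
\int\varphi\,d\mu^n_t=\int\varphi\,d\nu+\int_0^t\int L_n\varphi\,d\mu^n_s\,ds,
\qquad \varphi\in C_b^2(\mathbb{R}^d).
\end{equation}
The choice $\varphi=1$ yields \eqref{mass} with $c_n$ in place of $c$. So the restriction of
$\mu^n$ to $D\times(0,T)$ belongs to the class $\mathcal{M}_\nu$ for $L_n$.

2. The exponent $r=q/(q-1)$ is less than $(d+2)/d$. For fixed $k$ and large $n$, on
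$D_{k+2}\times(0,T)$ we have $A_n=A$ and $|b_n|\le\|b\|_{L^\infty(D_{k+3}\times(0,T))}$.
By Lemma \ref{lem-Lr}, a subsequence of the densities $\varrho_n$ of $\mu^n$ converges weakly
in every $L^r(D_k\times(0,T))$ to a function $\varrho\ge0$. Put $\mu_t=\varrho(x,t)\,dx$.

Let $\varphi\in C_0^\infty(D)$. For every $t<T$ we have $L_n\varphi\to L\varphi$ and
$c_n\varphi\to c\varphi$ in $L^q(D\times(0,t))$. Therefore the right-hand side of \eqref{appr}
converges, boundedly in $t$, to $\int\varphi\,d\nu+\int_0^t\int L\varphi\,d\mu_s\,ds$. The
left-hand side converges to $\int\varphi\,d\mu_t$ weakly in $L^r(0,T)$. The two limits agree
a.e., which is \eqref{def}. Passing to the limit in the inequality
$$
\int\chi_j\,d\mu^n_t+\int_0^t\int\chi_j|c_n|\,d\mu^n_s\,ds\le1,
$$
we obtain the same inequality for $\mu$ and $c$ for a.e. $t$. Letting $j\to\infty$ gives
\eqref{mass}, and letting $t\to T$ gives $c\in L^1(\mu)$.
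\end{proof}

\begin{remark}\label{rem-c}\rm
In \cite[Theorem 3.6]{MS} the condition on the potential is written as
$c\in L^{p/2}_{loc}(D\times(0,T))$ with $p>d+2$. For existence it has to be understood up to
$t=0$, as it is in \cite[Theorem 2.3]{MS}, from which existence is deduced there. Otherwise
$D=\mathbb{R}^d$, $A=I$, $b=0$, $c=-1/t$, $V=|x|^2$ would be a counterexample: by \eqref{def},
$\mu_t(D)$ stays away from zero for a.e. small $t$, which contradicts $c\in L^1(\mu)$.
\end{remark}

\section{\sc Uniqueness results}

We now drop the boundedness of $b$. Let $\mathbb{M}_\nu$ be the set of all
$\mu\in\mathcal{M}_\nu$ such that $b\in L^2(D_k\times(0,T),\mu)$ for every $k$. Given
$\mu^1,\mu^2\in\mathbb{M}_\nu$, put $\sigma=(\mu^1+\mu^2)/2$. Then $\sigma\in\mathbb{M}_\nu$,
and by the Radon--Nikodym theorem there is a Borel function $h$ with $|h|\le1$ such that
$$
\mu^1_t=(1+h(\cdot,t))\,\sigma_t,\qquad \mu^2_t=(1-h(\cdot,t))\,\sigma_t
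$$
for a.e. $t$. We choose a set $J$ of full measure on which these equalities hold and which
serves in \eqref{weak} for both solutions. The measure $h\sigma$ satisfies \eqref{weak} with
zero initial value. The main point is that $h^2\sigma$ is then a subsolution.

\begin{lemma}\label{lem-key}
For every nonnegative $\varphi\in C_0^2(D)$ and every $t\in J$,
\begin{equation}\label{sub}
\int\varphi h^2\,d\sigma_t\le\int_0^t\int h^2L\varphi\,d\sigma_s\,ds .
\end{equation}
\end{lemma}

\begin{proof}
Let $\omega$ be a smooth probability density on $\mathbb{R}^d$ that is positive in the open unit
ball $U$ and zero outside it. Since $\varphi$ and $\omega$ are nonnegative and have bounded
second derivatives, Taylor's formula gives
\begin{equation}\label{sqrt}
|\nabla\varphi|^2\le C\varphi,\qquad |\nabla\omega|^2\le C\omega .
\end{equation}
Choose $k$ with ${\rm supp}\,\varphi\subset D_k$, and let
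$0<\varepsilon<{\rm dist}({\rm supp}\,\varphi,\partial D_k)$. Constants $C$ do not depend on
$\varepsilon$. We write $\omega_\varepsilon$ for $\varepsilon^{-d}\omega((x-y)/\varepsilon)$.
Integrals against $\sigma_t$ are taken in $y$, and $\nabla$ acts in $x$. For $x\in\mathbb{R}^d$
and $t\in J$ define
$$
u(x,t)=\int\omega_\varepsilon\,d\sigma_t,\qquad
w(x,t)=\int h\,\omega_\varepsilon\,d\sigma_t,\qquad f=\frac{w}{u+\varepsilon},
$$
$$
\xi(x,y,t)=h(y,t)-f(x,t).
$$
These functions are smooth in $x$, and $|f|\le1$, $|\xi|\le2$.

1. We first show that $\xi$ is small. The quadratic polynomial
$$
\lambda\mapsto\int(h-\lambda)^2\omega_\varepsilon\,d\sigma_t+\varepsilon\lambda^2
$$
attains its minimum at $\lambda=f(x,t)$, and the minimum is
\begin{equation}\label{Q}
Q_\varepsilon(x,t)=\int h^2\omega_\varepsilon\,d\sigma_t-fw
\ \ge\ \int\xi^2\omega_\varepsilon\,d\sigma_t .
\end{equation}
Compare it with the value at $\lambda=g(x)$, where $g$ is continuous with compact support:
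$$
\int Q_\varepsilon(x,t)\,dx\le
\int\!\!\int_U\bigl(h(y,t)-g(y+\varepsilon z)\bigr)^2\omega(z)\,dz\,\sigma_t(dy)
+\varepsilon\int g^2\,dx .
$$
As $\varepsilon\to0$, the right-hand side tends to $\|h(\cdot,t)-g\|^2_{L^2(\sigma_t)}$. Such
functions $g$ are dense in $L^2(\sigma_t)$, and $g=0$ is one of them. Hence
\begin{equation}\label{Q0}
\lim_{\varepsilon\to0}\int Q_\varepsilon(x,t)\,dx=0,\qquad
\int Q_\varepsilon(x,t)\,dx\le1\qquad (t\in J).
\end{equation}
By \eqref{Q} and \eqref{Q0}, the function $\xi(y+\varepsilon z,y,t)$ tends to zero in
$L^2(\omega(z)\,dz\,d\sigma)$. As $\omega>0$ in $U$, it tends to zero in measure with respect
to $dz\,d\sigma$ on $U\times D\times(0,T)$. Since $|\xi|\le2$, dominated convergence gives
\begin{equation}\label{R}
R_\varepsilon:=\int_{D_k\times(0,T)}\int_U\xi^2(y+\varepsilon z,y,t)\,
\bigl(1+|b(y,t)|^2+|c(y,t)|\bigr)\,dz\,d\sigma\to0 .
\end{equation}

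2. Let $x\in{\rm supp}\,\varphi$. Apply \eqref{weak} with $s=0$ to the test function
$y\mapsto\omega_\varepsilon$. It shows that $u(x,\cdot)$ and $w(x,\cdot)$ extend from $J$ to
absolutely continuous functions on $[0,T]$, with $w(x,0)=0$ and
$$
\partial_tu=\int L_y\omega_\varepsilon\,d\sigma_t,\qquad
\partial_tw=\int h\,L_y\omega_\varepsilon\,d\sigma_t,
$$
where $L_y$ is the operator $L$ acting in $y$. Since $fw=w^2/(u+\varepsilon)$ and
$2fh-f^2=h^2-\xi^2$,
$$
\partial_t(fw)=2f\,\partial_tw-f^2\partial_tu=\int(h^2-\xi^2)L_y\omega_\varepsilon\,d\sigma_t .
$$
Multiply by $\varphi(x)$, integrate in $x$ and in time, and express $fw$ by \eqref{Q}. With
$\varphi_\varepsilon(y)=\int\varphi(x)\omega_\varepsilon\,dx$ we obtain
\begin{equation}\label{id}
\int\varphi_\varepsilon h^2\,d\sigma_t
=\int_0^t\int h^2L\varphi_\varepsilon\,d\sigma_s\,ds
+\int\varphi\,Q_\varepsilon(x,t)\,dx-\int_0^tE(s)\,ds,
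\end{equation}
where
$$
E(s)=\int\!\!\int\varphi(x)\,\xi^2\,L_y\omega_\varepsilon\,dx\,\sigma_s(dy).
$$

3. We estimate $E(s)$ from below, omitting the time variable. We have
$$
L_y\omega_\varepsilon=a^{ij}(y)\partial_{x_i}\partial_{x_j}\omega_\varepsilon
-b^i(y)\partial_{x_i}\omega_\varepsilon+c(y)\omega_\varepsilon .
$$
For fixed $y$ these coefficients are constants, and $\nabla\xi=-\nabla f$. Integration by
parts in $x$ gives
\begin{align*}
\int\varphi\xi^2L_y\omega_\varepsilon\,dx
&=\int\Bigl[2\varphi\xi\,(A(y)\nabla f,\nabla\omega_\varepsilon)
-\xi^2\bigl(A(y)\nabla\varphi+\varphi b(y),\nabla\omega_\varepsilon\bigr)
+c(y)\varphi\xi^2\omega_\varepsilon\Bigr]dx\\
&=\int\Bigl[2\varphi\xi\,(A(x)\nabla f,\nabla\omega_\varepsilon)
+2\xi\,(Z,\nabla f)+\xi^2Y\omega_\varepsilon\Bigr]dx .
\end{align*}
In the last step we integrated the middle term by parts once more and put
\begin{align*}
Z&=\varphi\,(A(y)-A(x))\nabla\omega_\varepsilon
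-\bigl(A(y)\nabla\varphi+\varphi b(y)\bigr)\omega_\varepsilon,\\
Y&=a^{ij}(y)\partial_{x_i}\partial_{x_j}\varphi+b^i(y)\partial_{x_i}\varphi+c(y)\varphi .
\end{align*}
All three terms vanish unless $x\in{\rm supp}\,\varphi$ and $|x-y|<\varepsilon$, in which case
$y\in D_k$.

The first term gives a positive contribution. Indeed,
$$
\int\xi\,\nabla\omega_\varepsilon\,d\sigma_s=\nabla w-f\nabla u=(u+\varepsilon)\nabla f,
$$
so by (H1) its contribution to $E(s)$ is
\begin{equation}\label{good}
2\int\varphi\,(A\nabla f,\nabla f)(u+\varepsilon)\,dx
\ge2m_k\int\!\!\int\varphi|\nabla f|^2\omega_\varepsilon\,dx\,d\sigma_s .
\end{equation}
For the other two terms we use $|A(y)-A(x)|\le C\varepsilon$, \eqref{sqrt}, and
$\omega_\varepsilon^2+\varepsilon^2|\nabla\omega_\varepsilon|^2\le C\varepsilon^{-d}\omega_\varepsilon$,
which also follows from \eqref{sqrt}. They give
$$
|Z|^2\le C\varepsilon^{-d}(1+|b(y)|^2)\,\varphi\,\omega_\varepsilon,\qquad
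|Y|\,\omega_\varepsilon\le C\varepsilon^{-d}(1+|b(y)|+|c(y)|).
$$
By Cauchy's inequality,
$$
2\xi(Z,\nabla f)+\xi^2Y\omega_\varepsilon\ge
-2m_k\varphi|\nabla f|^2\omega_\varepsilon
-C\varepsilon^{-d}\xi^2\bigl(1+|b(y)|^2+|c(y)|\bigr).
$$
The gradient term is absorbed by \eqref{good}. Substituting $x=y+\varepsilon z$ in what
remains, we obtain
$$
\int_0^tE(s)\,ds\ge-CR_\varepsilon .
$$
Finally, let $\varepsilon\to0$ in \eqref{id}. The functions $\varphi_\varepsilon$ are supported
in $D_k$ and converge to $\varphi$ in $C^2$, so \eqref{Q0} and \eqref{R} yield \eqref{sub}.
\end{proof}

\begin{theorem}\label{th-un}
If there is a Lyapunov function, then $\mathbb{M}_\nu$ has at most one element, and for this
element \eqref{mass} is an equality for a.e. $t$.
\end{theorem}

\begin{proof}
The sets $\{V\le N\}$ are compact, so $V$ is bounded below. Since $c\le0$, adding a positive
constant to $V$ preserves the inequality $LV\le K+KV$, and we may assume that $V\ge0$.

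Let $\zeta(z)=\max(1-z,0)^3$ and $\varphi_N=\zeta(V/N)\in C_0^2(D)$. For $z\ge0$ we have
$-3\le\zeta'\le0$, $\zeta''\ge0$ and $\zeta(z)-z\zeta'(z)\le1$. Therefore, with $\zeta$ and
its derivatives evaluated at $V/N$,
$$
L\varphi_N=\frac{\zeta'}{N}LV+\frac{\zeta''}{N^2}(A\nabla V,\nabla V)
+c\Bigl(\zeta-\frac VN\zeta'\Bigr)\ge c-r_N,
\qquad r_N=\frac{3K(1+V)}{N}\,1_{\{V<N\}} .
$$
For $N\ge1$ we have $0\le r_N\le6K$. Moreover, $r_N\to0$ and $\varphi_N\to1$ pointwise.

Let $\mu^1,\mu^2\in\mathbb{M}_\nu$, not necessarily distinct. Subtract \eqref{sub} from the
equation for $\sigma$. Since $0\le1-h^2\le1$ and $c-r_N\le0$, we get
\begin{align}
\int\varphi_N(1-h^2)\,d\sigma_t
&\ge\int\varphi_N\,d\nu+\int_0^t\int(1-h^2)L\varphi_N\,d\sigma_s\,ds\label{super}\\
&\ge\int\varphi_N\,d\nu+\int_0^t\int(c-r_N)\,d\sigma_s\,ds .\notag
\end{align}
Let $N\to\infty$ and apply \eqref{mass} to $\sigma$. For a.e. $t$,
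$$
\sigma_t(D)-\int h^2\,d\sigma_t\ \ge\ 1+\int_0^t\int c\,d\sigma_s\,ds\ \ge\ \sigma_t(D).
$$
Hence $h=0$ $\sigma$-a.e., that is, $\mu^1=\mu^2=\sigma$, and both inequalities are equalities.
\end{proof}

The results of the two sections together give the theorem of Manita and Shaposhnikov.

\begin{theorem}\label{th-main}
Assume {\rm (H1)} and {\rm (H2)}, let $c\le0$ and $b\in L^\infty(D_k\times(0,T))$ for all $k$,
and suppose that there is a Lyapunov function. Let $\nu$ be a probability measure on $D$.
Then $\mathcal{M}_\nu$ has at most one element, and this element satisfies
$$
\mu_t(D)=\nu(D)+\int_0^t\int_Dc\,d\mu_s\,ds\quad\hbox{for a.e. } t .
$$
If, in addition, $c\in L^{p/2}(D_k\times(0,\tau))$ for some $p>d+2$, all $k$ and all $\tau<T$,
then $\mathcal{M}_\nu$ has exactly one element. For $c=0$, almost all $\mu_t$ are probability
measures.
\end{theorem}

\begin{proof}
By Lemma \ref{lem-Lr}, every $\mu\in\mathcal{M}_\nu$ has a density, so $b$ is bounded
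$\mu$-a.e. on each $D_k\times(0,T)$. (If $b$ is bounded at every point of these sets, the lemma
is not needed here.) Thus $\mathcal{M}_\nu=\mathbb{M}_\nu$, and Theorem \ref{th-un} applies.
Existence is Theorem \ref{th-ex} with $q=p/2$.
\end{proof}

\begin{remark}\rm
Theorem \ref{th-un} is \cite[Theorem 3.5(iii)]{MS} without the assumptions $b\in L^p_{loc}$ and
$c\in L^{p/2}_{loc}$. They can also be removed from part (i) of that theorem. There, in place of
the inequality $LV\le K+KV$, one solution $\mu^1\in\mathbb{M}_\nu$ is assumed to satisfy
$$
\lim_{N\to\infty}\int_{\{N\le V\le2N\}}
\bigl(N^{-1}|L_0V|+N^{-2}(A\nabla V,\nabla V)\bigr)\,d\mu^1=0,\qquad L_0=L-c .
$$
Take $\varphi_N=\zeta(V/N)$ with a smooth $\zeta$ such that $0\le\zeta\le1$, $\zeta=1$ on
$(-\infty,1]$ and $\zeta=0$ on $[2,+\infty)$. Then $L\varphi_N\ge c-|L_0\varphi_N|$ and
$L_0\varphi_N\to0$ in $L^1(\mu^1)$. Since $(1-h^2)\sigma\le2\mu^1$, the passage to the limit in
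\eqref{super} gives the same conclusion.
\end{remark}

\begin{example}\rm
Let $D=\mathbb{R}^d$, let $A$ satisfy (H1) and (H2), and let $b$ be bounded on bounded subsets of
$\mathbb{R}^d\times[0,T]$. Suppose that ${\rm tr}\,A(x,t)+(b(x,t),x)\le K+K|x|^2$. Then $V=|x|^2$ is a
Lyapunov function for every Borel potential $c\le0$. Hence $\mathcal{M}_\nu$ has at most one
element, however singular $c$ is. Remark \ref{rem-c} shows that it may have none.
\end{example}

\end{document}
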